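\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\lequ}{\leqslant}
\newcommand{\gequ}{\geqslant}
\newcommand{\vir}{{\rm vir}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Denominators in Quantum Cohomology]{Denominators in the Quantum
Cohomology of Toric Varieties}
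\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Background}
The small quantum cohomology ring $QH^*(X)$ of a nonsingular complex
projective variety $X$ is a deformation of $H^*(X,\Q)$. Its structure
constants are the three-point genus zero Gromov-Witten invariants
$\langle\alpha_1,\alpha_2,\alpha_3\rangle_\beta$. For a Fano toric variety
the ring has a presentation, found by Batyrev \cite{bat} and proved by
Givental \cite{giv}. For a class of Fano toric varieties, Kresch \cite{kr}
completed this presentation by a quantum Giambelli formula, which writes
each cohomology class as a polynomial in divisors and quantum parameters.
He left open what a general formula might look like. The presentation and
the Giambelli formula both have integer coefficients, read off from the fan.

Without the Fano hypothesis Batyrev's relations can fail \cite{sp}. The
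quantum product of any nonsingular projective toric variety can still be
computed, by Birkhoff factorization and inversion of a mirror map
\cite{cg}, \cite{ir1}, \cite{ccit}, \cite{ir2}. This procedure divides by
arbitrarily large integers. So the first question about a general formula
is which coefficients it must have.

For semipositive varieties, which include Fano varieties and all varieties
of dimension at most three, the structure constants are integers \cite{rt},
\cite{ms}. In general they are only known to be rational, because stable maps
have automorphisms. One might still hope that a given variety needs only
finitely many primes in its denominators. Its quantum connection could then
be reduced modulo almost every prime, and studied by arithmetic methods like
those of \cite{ksv} and \cite{bps}. In this paper we settle the question for
toric varieties. The hope is false, and there is no middle ground: either
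there are no denominators, or almost every prime occurs.

\subsection{Main result}
We write $\deg\beta=\int_\beta(-K_X)$ for the degree of a curve class, and
$*$ for the quantum product.

\begin{defn}
Let $p$ be a prime. We say $QH^*(X)$ is {\em $p$-integral} if, for all
integral classes $\alpha_1$, $\alpha_2$, every coefficient of the power series
$\alpha_1*\alpha_2$ lies in the image of $H^*(X,\Z_{(p)})$. We say $QH^*(X)$
has a {\em negative correction} if some $q^\beta$ with $\deg\beta<0$ has
nonzero coefficient in some product $\alpha_1*\alpha_2$.
\end{defn}

\begin{thm}\label{main}
Let $X$ be a nonsingular projective toric variety.
\begin{itemize}
\item[(i)] If $QH^*(X)$ has no negative correction, then all three-point genus
zero Gromov-Witten invariants of integral classes on $X$ are integers.
\item[(ii)] If $QH^*(X)$ has a negative correction, then every prime, with
finitely many exceptions, divides the denominator of one of these invariants.
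\end{itemize}
\end{thm}

Part (i) applies whenever $-K_X$ is nef. Negative corrections can often be
seen in the fan. We use the primitive relations among ray generators, as in
\cite{kr}.

\begin{prop}\label{extremal}
Let $X$ be a nonsingular projective toric variety, and let
$\rho_1+\cdots+\rho_k=a_1\rho'_1+\cdots+a_r\rho'_r$ be a primitive relation
whose class spans an extremal ray of the cone of curves. If
$$k<a_1+\cdots+a_r\lequ 2k+r-4,$$
then $QH^*(X)$ has a negative correction.
\end{prop}

\begin{cor}\label{bundles}
Let $X$ be the bundle of lines in a vector bundle of rank $r$ on $\bP^1$.
Let the degree of the vector bundle be congruent to $-d$ modulo $r$, with
$0\lequ d<r$. If $d\lequ2$, the quantum product of $X$ is defined over $\Z$.
If $d\gequ3$, it is $p$-integral for only finitely many $p$.
\end{cor}

Thus almost every prime occurs already for the fourfold
$\bP(\cO\oplus\cO(-1)^{\oplus3})$. The argument also applies to toric
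modifications of affine space, and this carries the conclusion into every
birational class.

\begin{thm}\label{birational}
Let $Y$ be any nonsingular projective variety of dimension at least four.
There is a variety $Z$, obtained from $Y$ by three blow-ups along nonsingular
centers, such that $QH^*(Z)$ is $p$-integral for only finitely many $p$.
\end{thm}

The bound on the dimension is sharp, by semipositivity.

\begin{remark}
Suppose we are in case (ii) of Theorem \ref{main}. Then $QH^*(X)$ cannot be
described by deformed toric relations and a quantum Giambelli formula with
coefficients in $\Z[1/d]$, for any $d$, even if infinite sums are allowed.
By Eisenstein's theorem, some structure constant is a transcendental power
series. In particular there are infinitely many nonzero three-point
invariants. Finally, integer counts of curves, such as those of \cite{fo} and
\cite{par}, cannot agree with the usual invariants of $X$.
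\end{remark}

Part (ii) is the main point of the paper, and it is proved by contradiction.
In Section \ref{prelim} we recall that the quantum connection is gauge
equivalent to the connection of a mirror potential. Assume that $QH^*(X)$ is
$p$-integral for a large prime $p$. In Section \ref{potential} we show that
the potential is then $p$-integral. In Section \ref{denominators} we show, by
$p$-adic analytic continuation, that the gauge transformation is $p$-integral
as well. So a Frobenius congruence on the mirror passes to the quantum
connection. This congruence fails in class $p\beta$ when $\beta$ is the first
class of negative degree that contributes. We do not determine the finite set
of exceptional primes. The remaining statements are proved in Section
\ref{curves}.

Several ingredients come from earlier work. The mirror theorem we use is that
of Coates, Corti, Iritani, and Tseng \cite{ccit}, in a form close to Iritani's
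\cite{ir2}. Our study of critical points follows the leading term method of
Fukaya, Oh, Ohta, and Ono \cite{fooo}. The Frobenius map is built from Dwork's
exponential \cite{dwork}. Frobenius maps were used to prove integrality for
Calabi-Yau threefolds by Kontsevich, Schwarz, and Vologodsky \cite{ksv}, and
were constructed for Fano toric varieties by Bai, Pomerleano, and Seidel
\cite{bps}. Part (i) rests on the work of Givental and Tonita on quantum
$K$-theory \cite{gt}, which Chou \cite{chou} used to prove integrality for
semipositive varieties.

\section{Preliminaries}\label{prelim}

\subsection{Conventions}
In Sections \ref{prelim}--\ref{denominators}, $X$ is a nonsingular toric
variety of dimension $n$ which is either projective or {\em local}. By local we
mean that $n\gequ2$ and there is a projective toric morphism $X\to\C^n$ which
is an isomorphism away from the origin. Our notation is as follows:

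$N$, $M=$ the lattice of the fan and its dual;

$\rho_1,\ldots,\rho_m=$ the ray generators, with divisors $D_1,\ldots,D_m$;

$H=H^*(X,\Q)$, and $c_1=D_1+\cdots+D_m$;

$\mu=$ the operator that multiplies $H^{2j}(X,\Q)$ by $j$;

$H_2=H_2(X,\Z)=\{\beta\in\Z^m\mid\sum\beta_i\rho_i=0\}$, where
$\beta_i=\int_\beta D_i$;

$C=$ the set of lattice points in the cone spanned by complete curves;

$\fm=$ the ideal generated by the $q^\beta$ with $0\ne\beta\in C$;

$\partial_i=$ the derivation $q^\beta\mapsto\beta_iq^\beta$.

If the $\rho_i$ with $\beta_i<0$ lie in a cone of the fan, then $\beta\in C$.
Indeed, each ample class has a representative with nonnegative coefficients
that vanish on this cone.

The Stanley-Reisner ring of the fan is the quotient of $\Z[w_1,\ldots,w_m]$ by
the monomials that are not supported on a cone. It is the equivariant
cohomology ring of $X$. It is free over the polynomial ring generated by the
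forms $\sum\varphi(\rho_i)w_i$, $\varphi\in M$, and a shelling of the fan gives
a basis of squarefree monomials $w^s$, $s\in\cB$, with $0\in\cB$; cf.\
\cite[\S5.2]{ful}. The classes $\phi_s=\prod D_i^{s_i}$ are a basis of
$H^*(X,\Z)$. We use this basis to write matrices, and we set $\chi=|\cB|$.

The evaluation maps on $\overline M_{0,k}(X,\beta)$ are proper. So in the local
case also, the quantum product is defined by pushing forward virtual classes,
and so is the operator
$$S(\alpha)=\alpha+\sum_{\beta\ne0}q^\beta\,ev_{2*}\Bigl(
\frac{ev_1^*\alpha}{z-\psi_2}\cap[\overline M_{0,2}(X,\beta)]^\vir\Bigr).$$
Its $q^\beta z^{-e}$ coefficient raises complex degree by $e-\deg\beta$. Put
$$\nabla_i=z\partial_i+D_i\quad(1\lequ i\lequ m),\qquad
\nabla_0=c_1-z\mu-z^2\partial_z,$$
and let $A_i$ and $U$ be the matrices of $D_i*$ and $c_1*$. The quantum
differential equations are
\begin{equation}\label{qde}
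\nabla_iS=SA_i,\qquad\nabla_0S=S(U-z\mu).
\end{equation}

\subsection{The mirror theorem}
Let $R$ be the monoid ring of $\Z_{\gequ0}^m+C\subset\Z^m$. We write its
monomials as $w^a$, and identify $q^\beta$ with $w^\beta$. The monomials $w^a$
with $a\gequ0$ supported on a cone are a basis of $R$ over $\Z[C]$, and
$R/\fm R$ is the Stanley-Reisner ring. For a ring $\Bbbk$, let $R_\Bbbk$ be the
$\fm$-adic completion of $R\otimes\Bbbk$. Define derivations by
$\theta_iw^a=a_iw^a$, and put $\theta_\varphi=\sum\varphi(\rho_i)\theta_i$ for
$\varphi\in M$. The $\theta_\varphi$ are $\Z[C]$-linear.

Define $g_k(x)\in\Q[x]/(x^{n+1})$ by $g_0=1$ and, for $k>0$,
$$g_k(x)=\frac1{(x+1)\cdots(x+k)},\qquad g_{-k}(x)=x(x-1)\cdots(x-k+1).$$
Thus $(x+k)g_k=g_{k-1}$ for all $k\in\Z$. For $k\in\Z^m$ and $w^a\in R$, set
$$\Gamma(k)=\prod_{i=1}^mz^{-k_i}g_{k_i}(D_i/z),\qquad
I(w^a)=\sum_{\beta\in H_2}q^\beta\,\Gamma(\beta-a).$$
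The class $\Gamma(k)$ is zero unless the $\rho_i$ with $k_i<0$ lie in a cone.
So only $\beta\in C$ contribute. The map $I$ is $\Z[C]$-linear, and we extend
it linearly in $z^{\pm1}$ and by continuity. Note that
$I(w^s)\equiv\phi_s$ modulo $\fm$ for $s\in\cB$.

Given series $y_s\in\fm\,\Q[[C]]$, put
$$V=\sum_{s\in\cB}y_sw^s,\qquad W=w_1+\cdots+w_m+V,\qquad
I_V(f)=I(fe^{V/z}).$$
The recursion for $g_k$ and the homogeneity of $\Gamma(k)$ give
\begin{equation}\label{ide}
\nabla_iI_V(f)=I_V\bigl(z\theta_if+(\theta_iW)f\bigr),\qquad
\nabla_0I_V(f)=I_V(Wf-z^2\partial_zf).
\end{equation}
Since $\sum\varphi(\rho_i)\nabla_i=0$, the map $I_V$ vanishes on the image of
$z\theta_\varphi+\theta_\varphi W$. Let $L$ be the matrix with columns
$I_V(w^s)$, $s\in\cB$.

\begin{lemma}\label{lattice}
Suppose the $y_s$ have coefficients in a subring $\Bbbk$ of $\Q$.
\begin{itemize}
\item[(i)] The ring $\Jac(W)=R_\Bbbk/(\theta_\varphi W\mid\varphi\in M)$ is
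free over $\Bbbk[[C]]$, with basis $\{w^s\}$. The same holds over
$\Z[[C]][[y]]$ when the $y_s$ are indeterminates.
\item[(ii)] For $f\in R_{\Bbbk[z]}$ we have $I_V(f)=Lv$, where $v$ is a vector
over $\Bbbk[z][[C]]$. At $z=0$, it is the class of $f$ in $\Jac(W)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi_1,\ldots,\varphi_n$ be a basis of $M$. The products
$w^s\prod_j(\theta_{\varphi_j}W)^{e_j}$ reduce to a basis of the
Stanley-Reisner ring. So they are a topological basis of the completed ring,
and (i) follows. For (ii), work first modulo $\fm$. There $\theta_\varphi W$
raises the degree in $w$ by one and $z\theta_\varphi$ preserves it. By induction
on this degree, $f$ is a combination of the $w^s$ and of elements in the images
of the $z\theta_\varphi+\theta_\varphi W$. The same then holds before reduction,
by successive approximation.
\end{proof}

The mirror theorem \cite[Theorem 31]{ccit} states that the extended
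$I$-function of a nonsingular semiprojective toric variety, with $z$ replaced by
$-z$, lies on Givental's Lagrangian cone for the equivariant theory. If the fan
is extended by the vectors $\sum s_i\rho_i$, $s\in\cB$, this function is
$zI_V(1)$, with the $y_s$ as indeterminates and the $D_i$ as equivariant
classes. We use the following standard consequence.

\begin{prop}\label{mirror}
There are series $y_s\in\fm\,\Q[[C]]$ such that $L=SG$, where $G$ is a matrix
over $\Q[z][[C]]$ and $G\equiv1$ modulo $\fm$.
\end{prop}

\begin{proof}
Take the $y_s$ to be indeterminates, and work equivariantly. The columns of $L$
are the derivatives of $zI_V(1)$, so they are tangent to the cone. Its tangent
spaces are the images of the polynomials in $z$ under the fundamental solutions
$S_\tau$ of big quantum cohomology \cite{cg}. Hence $L=S_\tau G$ for some
$\tau=\tau(y,q)$, where $G$ has no negative powers of $z$. This is the Birkhoff
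factorization of $L$, and $S_\tau(1)=1+\tau/z+\cdots$. So $G$ and $\tau$, like
$L$, have no poles in the equivariant parameters, which we now set to zero.
From $I_V(1)$ we read off $\tau\equiv\sum y_s\phi_s$ modulo $\fm$ and $(y)^2$.
Therefore $\tau(y,q)=0$ can be solved for $y$.
\end{proof}

From now on $y_s$, $V$, $W$, $L$, and $G$ are as in Proposition \ref{mirror}. By
(\ref{ide}) and Lemma \ref{lattice}, we have $\nabla_iL=LB_i$ for
$1\lequ i\lequ m$ and $\nabla_0L=LB$, where $B_i$ and $B$ are matrices over
$\Q[z][[C]]$. They are $p$-integral if $V$ is. Comparison with (\ref{qde}) gives
\begin{equation}\label{gauge}
z\partial_iG=GB_i-A_iG,\qquad z^2\partial_zG=(U-z\mu)G-GB.
\end{equation}
Put $G_0=G|_{z=0}$. The $\theta_iW$ generate $\Jac(W)$, and the $D_i$ generate
$QH^*(X)$. So (\ref{gauge}) at $z=0$ shows that there is a ring isomorphism
$\iota\colon\Jac(W)\to QH^*(X)$ with
\begin{equation}\label{ringiso}
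\iota(\theta_iW)=D_i,\qquad\iota(W)=c_1,\qquad G_0(f)=\iota(f)*G_0(1).
\end{equation}

\subsection{Integrality of implicit functions}
We need a form of Eisenstein's theorem. Let $\Lambda$ be a submonoid of
$\R_{\gequ0}$ with finitely many elements below each bound. For a number field
$E$, let $E[[\Lambda]]$ be the ring of series
$\sum_{\lambda\in\Lambda}c_\lambda T^\lambda$.

\begin{lemma}\label{hensel}
Let $F=(F_1,\ldots,F_k)$ be power series in $k$ variables over $E[[\Lambda]]$.
Let $y\in E[[\Lambda]]^k$ have zero constant term, with $F(y)=0$ and
$\det F'(y)\ne0$. Then for all sufficiently large $p$, if $F$ is $p$-integral,
so is $y$.
\end{lemma}

\begin{proof}
Let $cT^\nu$ be the leading term of $\det F'(y)$. Take $p$ so large that $c$ is
a $p$-unit and the terms of $y$ of order at most $\nu$ are $p$-integral. Suppose
$y=y'+y''$, where $y'$ is $p$-integral and $y''$ has order $\lambda>\nu$. Then
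$F'(y')y''\equiv-F(y')$ up to terms of order at least $2\lambda$. Multiplying by
the adjugate matrix, we see that $\det F'(y')\,y''$ is $p$-integral below order
$2\lambda$. Its $T^{\nu+\lambda}$ coefficient is $c$ times the leading
coefficient of $y''$. So that coefficient is $p$-integral, and we conclude by
induction.
\end{proof}

\section{The mirror potential}\label{potential}

\subsection{Critical points}
We show that $W$ has nondegenerate critical points and distinct critical
values.

\begin{prop}\label{semisimple}
The matrix $U$ has distinct eigenvalues in an algebraic closure of the fraction
field of $\Q[[C]]$.
\end{prop}

\begin{proof}
Choose a real ample class $\omega$ lying in no proper rational subspace of
$H^2(X,\R)$. Then $q^\beta\mapsto T^{\int_\beta\omega}$ embeds $\Q[[C]]$ in the
algebraically closed field $\K$ of series $\sum c_jT^{\lambda_j}$, with
$c_j\in\C$ and real $\lambda_j\to\infty$. We first show that
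$\Jac(W)\otimes\K$ is reduced. Fix a $\K$-point of this ring. Each $w_i$ is
integral over $\Q[[C]]$ and nilpotent modulo $\fm$, so it has positive
valuation $\lambda_i$ at the point.

If some $w_i$ vanishes, then $X$ is local. In this case
$R\otimes_{\Z[C]}\K=\K[w_1,\ldots,w_n]$, where $\rho_1,\ldots,\rho_n$ are the
rays of $\C^n$, and the other $w_i$ are divisible by $w_1\cdots w_n$. The
equations $\theta_\varphi W=0$ take the form $w_jh_j=0$, $1\lequ j\lequ n$,
where $h_j-1$ has positive valuation at our point. So the point is the origin,
and it is reduced.

Now suppose no $w_i$ vanishes, and let $b_i\in\C^*$ be the leading coefficient
of $w_i$. We have $\omega=\sum\lambda_iD_i$. Let $\nu_1<\cdots<\nu_l$ be the
values of $\nu$ at which the span of $\{\rho_i\mid\lambda_i\lequ\nu\}$ jumps.
Let $0=N_0\subset\cdots\subset N_l=N_\Q$ be the resulting spans, and set
$$J_j=\{\,i\mid\lambda_i=\nu_j,\ \rho_i\notin N_{j-1}\,\},\qquad
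n_j=\dim N_j/N_{j-1}.$$
Let $\varphi\in N_{j-1}^\perp$. A monomial of $W$ which is not annihilated by
$\theta_\varphi$ involves some $w_i$ with $\lambda_i\gequ\nu_j$. Since the $y_s$
have positive valuation, this monomial either is a $w_i$ with $i\in J_j$, or has
valuation greater than $\nu_j$. So the equations $\theta_\varphi W=0$ give
\begin{equation}\label{leading}
\sum_{i\in J_j}b_i\rho_i\in N_{j-1}\otimes\C.
\end{equation}
In particular $|J_j|\gequ n_j+1$. The subspace of $\Q^m$ consisting of vectors
constant on each $J_j$ therefore has dimension at most $m-n$. It maps onto
$H^2(X,\Q)=\Q^m/M_\Q$, by the choice of $\omega$. Hence $|J_j|=n_j+1$ for all
$j$, and no nonzero $\varphi\in M_\Q$ is constant on every $J_j$. It follows
that the differences $\rho_i-\rho_{i'}$, $i,i'\in J_j$, span $N_j/N_{j-1}$, and
that (\ref{leading}) is the only relation among these $\rho_i$ modulo $N_{j-1}$.

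Write the Hessian $(\theta_\varphi\theta_{\varphi'}W)$ in a basis of $M_\Q$
adapted to the flag, and divide the rows of the $j^{\rm th}$ block by
$T^{\nu_j}$. Up to terms of positive valuation, the result is block triangular.
Its diagonal blocks are the forms
$\sum_{i\in J_j}b_i\varphi(\rho_i)\varphi'(\rho_i)$ on the duals of the
$N_j/N_{j-1}$. If $\varphi$ is in the kernel of such a form, then
$(b_i\varphi(\rho_i))_{i\in J_j}$ is proportional to the relation
(\ref{leading}). So $\varphi$ is constant on $J_j$, and $\varphi=0$. The Hessian
is thus invertible, and the point is reduced.

By (\ref{ringiso}), $QH^*(X)$ is semisimple over the fraction field. Equations
(\ref{qde}) give $\partial_iU=A_i-[\mu,A_i]$. Multiply by a primitive idempotent
and take the trace. We find that if $u$ is the eigenvalue of $U$ on this
idempotent, then $\partial_iu$ is the eigenvalue of $A_i$. The $D_i$ generate
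the ring, so different idempotents have different eigenvalues $u$.
\end{proof}

\subsection{Integrality of the potential}
The critical values of $W$ determine its coefficients. Here and below, the
meaning of ``sufficiently large'' depends only on $X$ and on choices made
independently of $p$.

\begin{prop}\label{vintegral}
For sufficiently large $p$, if $QH^*(X)$ is $p$-integral, then so is $V$.
\end{prop}

\begin{proof}
Regard the $y_s$ as indeterminates for the moment, and set
$$F_k(y)=\tr\bigl(W^k\colon\Jac(W)\to\Jac(W)\bigr)-\tr(U^k),\qquad
1\lequ k\lequ\chi.$$
The first trace has integer coefficients, by Lemma \ref{lattice}. So $F$ is
$p$-integral if $QH^*(X)$ is. By (\ref{ringiso}), the series of Proposition
\ref{mirror} solve $F=0$.

At this solution, let $P_1,\ldots,P_\chi$ be the geometric points of $\Jac(W)$,
and put $u_j=W(P_j)$. Under a first order change of $y_s$, each $P_j$ moves
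within its torus orbit and remains a critical point of $W$ on that orbit. Hence
$$\frac{\partial F_k}{\partial y_s}=k\sum_ju_j^{k-1}\,w^s(P_j).$$
The $u_j$ are distinct and the $w^s$ are a basis, so this matrix is invertible.
Now apply Lemma \ref{hensel}, with $C$ embedded in $\R$ as in the preceding
proof.
\end{proof}

\section{Denominators}\label{denominators}

In this section we prove the following statement, which contains Theorem
\ref{main} (ii).

\begin{thm}\label{nonintegral}
Let $X$ be a nonsingular toric variety, either projective or local. If
$QH^*(X)$ has a negative correction, then it is $p$-integral for only finitely
many $p$.
\end{thm}

Assume there is a negative correction. Since divisors generate $QH^*(X)$, some
$A_i$ has a nonzero term of negative degree. By (\ref{qde}), so does $S$. Choose
an integral ample class $\omega=\sum\omega_iD_i$, and write
$|\beta|=\int_\beta\omega$. We make the choice so that the {\em specialization}
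$q^\beta\mapsto t^{|\beta|}$ has two properties:
\begin{itemize}
\item[(a)] the terms of $S$ with $\deg\beta<0$ do not all cancel;
\item[(b)] $U$ has distinct eigenvalues $u_1,\ldots,u_\chi\in tE[[t]]$, where
$E$ is a number field.
\end{itemize}
This is possible. For a suitably general $\omega$, a chosen term of $S$ and a
chosen term of the discriminant of $U$ share their values of $|\beta|$ with no
other class in $C$. By Puiseux's theorem, a multiple of this $\omega$ satisfies
(b). We put $\partial_\omega=\sum\omega_i\partial_i$, and define
$\nabla_\omega$, $A_\omega$, and $B_\omega$ in the same way.

For the rest of the section, $p$ is a sufficiently large prime for which
$QH^*(X)$ is $p$-integral. By Proposition \ref{vintegral}, $V$, $B_i$, and $B$
are $p$-integral. We will reach a contradiction.

\subsection{Convergence}
Give Laurent polynomials in $z$ the norm
$$\Bigl\|\sum c_jz^j\Bigr\|=\max_j|c_j|_p\,p^{j/(p-1)},$$
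and give vectors and matrices the maximum of the norms of their entries. For a
series $F=\sum F_\beta q^\beta$ and $0<\varepsilon<1$, put
$\|F\|_\varepsilon=\sup\|F_\beta\|\varepsilon^{|\beta|}$. This norm is
submultiplicative.

\begin{prop}\label{convergence}
We have $\|G\|_\varepsilon<\infty$ for every $\varepsilon<1$.
\end{prop}

\begin{proof}
Legendre's formula gives $1\lequ\|k!\,z^k\|\lequ pk$ for $k\gequ1$. Also
$|1/c|_p\lequ c$ for every positive integer $c$. Since $x^{n+1}=0$, it follows
that $\|z^{-k}g_k(D_i/z)\|$ is bounded by a polynomial in $|k|$. The $q^\gamma$
term of $w^se^{V/z}$ is a combination of monomials $w^a$, with $a\gequ0$ and
$\sum a_i\lequ n(|\gamma|+1)$, whose coefficients have norm at most $1$. Hence
$\|L_\beta\|$ is bounded by a polynomial in $|\beta|$. As $G=S^{-1}L$, it
remains to bound $S^{-1}$.

For $e\gequ1$ let $P_e(x)=\prod_{c=1}^e(1-x/c)^{n+1}$, and define $K$ by
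\begin{align*}
1+K&=\bigl(P_e(\nabla_\omega/z)L\bigr)\,P_e(\omega/z)^{-1}\\
&=\sum_\beta q^\beta P_e(|\beta|+\omega/z)\,L_\beta\,P_e(\omega/z)^{-1}.
\end{align*}
Since $\omega^{n+1}=0$, we have $K_\beta=0$ for $|\beta|\lequ e$. For an integer
$b>e$,
$$P_e(b+x)=\pm\binom{b-1}e^{n+1}\prod_{c=1}^e\Bigl(1+\frac x{b-c}\Bigr)^{n+1}.$$
So $\|P_e(b+\omega/z)\|\lequ b^n$, and likewise
$\|P_e(\omega/z)^{-1}\|\lequ e^n$. Thus
$\|K_\beta\|\lequ|\beta|^{2n}\|L_\beta\|$, independently of $e$. Given
$\varepsilon$, we can therefore choose $e$ so that $\|K\|_\varepsilon\lequ1$.

We have $S^{-1}\nabla_\omega S=z\partial_\omega+A_\omega$ as operators, and $G$
has no pole at $z=0$. So $S^{-1}(1+K)$ has a pole of order at most
$h=(n+1)e+n$. Write $S^{-1}=\sum_{j\gequ0}Y_jz^{-j}=Y'+Y''$, where $Y'$ consists
of the terms with $j\lequ h$. Then $Y''$ is the part of $-S^{-1}K$ with
exponents of $z$ less than $-h$. Since $K$ has no constant term, induction on
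$|\beta|$ gives
$$\|S^{-1}\|_\varepsilon\lequ\|Y'\|_\varepsilon.$$
Finally, (\ref{qde}) gives $\partial_\omega Y_{j+1}=Y_j\,\omega-A_\omega Y_j$,
and $A_\omega$ is $p$-integral. So the $q^\beta$ coefficient of $Y_j$ has norm
at most $|\beta|^j$ for $\beta\ne0$. Hence $\|Y'\|_\varepsilon$ is finite.
\end{proof}

\subsection{Integrality of the gauge transformation}
We improve convergence to integrality. Recall that a power series which
converges on an open disc in $\C_p$, and has no zero there, has constant
absolute value on the disc.

\begin{prop}\label{gintegral}
After specialization, $G$ and $G^{-1}$ have entries in $\Z_p[z][[t]]$.
\end{prop}

\begin{proof}
Embed $E$ in $\C_p$. Let $\cO$ be the ring of integers of its closure, and put
$\cO((t))=\cO[[t]][t^{-1}]$. By Lemma \ref{hensel} the $u_j$ lie in $\cO[[t]]$.
For large $p$ the differences $u_j-u_l$ have unit leading coefficients, so they
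are units of $\cO((t))$. Hence the integral forms of $QH^*(X)$ and $\Jac(W)$ both
split over $\cO((t))$ as products of $\chi$ copies of this ring. Let $e_j$ and
$e'_j$ be their idempotents on which $c_1$ and $W$, respectively, act by $u_j$.
These are bases over $\cO((t))$, and we now write $G$ in these bases.

By (\ref{ringiso}), $G_0$ is diagonal. Its entries $\gamma_j$ are the
eigenvalues of multiplication by $G_0(1)$, so they are power series in $t$ with
constant term $1$. They converge for $|t|_p<1$, by Proposition
\ref{convergence}. In the original bases, the first equation of (\ref{gauge})
gives
$$t\,\frac d{dt}\det G_0=\tr(\partial_zB_\omega)\big|_{z=0}\,\det G_0.$$
The coefficient on the right lies in $\Z_p[[t]]$, so $\det G_0$ has no zero for
$0<|t|_p<1$. The product of the $\gamma_j$ differs from this determinant by a
unit of $\cO((t))$. So the $\gamma_j$ have no zeros, and $|\gamma_j(t)|_p=1$ on
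the open unit disc.

Next we diagonalize the second equation of (\ref{gauge}). Let
$Y=\sum Y_kz^k$ be the matrix of $U-z\mu$ in the basis $e_j$. We solve
$$z^2\partial_zP=YP-P\Delta,\qquad P=1+\sum_{k\gequ1}P_kz^k,\qquad
\Delta=Y_0+\sum_{k\gequ1}\Delta_kz^k,$$
with $\Delta$ diagonal and each $P_k$ zero on the diagonal. The $z^k$
coefficient of this equation is
$$[Y_0,P_k]-\Delta_k=(k-1)P_{k-1}-Y_k
-\sum_{0<l<k}(Y_lP_{k-l}-P_{k-l}\Delta_l).$$
Solving it requires division only by the $u_j-u_l$. So $P_k$ and $\Delta_k$ have
entries in $t^{-ck}\cO[[t]]$, for a constant $c$. In the same way we obtain $P'$
and $\Delta'$ from the matrix of $B$ in the basis $e'_j$. The matrix
$\widetilde G=P^{-1}GP'$ satisfies
$$z^2\partial_z\widetilde G_{jl}=(\Delta_{jj}-\Delta'_{ll})\,\widetilde G_{jl}.$$
For $j\ne l$ the factor on the right has constant term $u_j-u_l\ne0$. Looking
at the lowest power of $z$, we find $\widetilde G_{jl}=0$.

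Fix $t\in\C_p$ with $0<|t|_p<1$. All the series above converge on the disc
$|z|_p<|t|_p^{\,c}$. The function $\widetilde G_{jj}$ takes the value
$\gamma_j(t)$ at $z=0$, and by its differential equation it has no zero
elsewhere on this disc. So its absolute value is $1$, and its $z^k$ coefficient
has absolute value at most $|t|_p^{-ck}$. This coefficient is a Laurent series in
$t$ which converges on the punctured unit disc. Apply Cauchy's inequality and let
$|t|_p$ tend to $1$. We find that the series lies in $\cO((t))$.

Thus $\widetilde G$, and with it $G$, has entries in $\cO((t))[[z]]$. So all
coefficients of $G$ are $p$-integral. The same holds for $G^{-1}$, because
$G\equiv1$ modulo $t$.
\end{proof}

\subsection{A Frobenius congruence}
Let $\sigma$ denote the ring endomorphisms given by
$$w^a\mapsto w^{pa},\qquad q^\beta\mapsto q^{p\beta},\qquad
z\mapsto-pz^p,\qquad D_i\mapsto-z^{p-1}D_i.$$
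Thus $\sigma(D_i/z)=D_i/(pz)$. We let $\sigma(L)$ be the matrix with columns
$\sigma(I_V(w^s))$.

\begin{lemma}\label{frobenius}
Fix $b\gequ1$. There is a constant $c$, independent of $p$, such that the
following hold for sufficiently large $p$, modulo terms with $|\beta|>pb$.
\begin{itemize}
\item[(i)] The matrix $p^cL$ is $p$-integral.
\item[(ii)] There are a class $\gamma\in1+z^{-1}H^*(X,\Q_p)[z^{-1}]$ and a
matrix $F$ over $\Z_p[z^{\pm1}][C]$ such that
$\gamma\,\sigma(L)\equiv LF\pmod{p^{p-c}}$.
\end{itemize}
\end{lemma}

\begin{proof}
We write $v$ for the least $p$-adic valuation of a coefficient, and $O(1)$ for a
quantity bounded independently of $p$. In the range $|\beta|\lequ pb$, the
matrix $L$ involves only $V^j/j!$ with $j\lequ pb$, and $g_k$ with
$|k|/p=O(1)$. These have $v\gequ-O(1)$, which proves (i).

For (ii) we use Dwork's exponential
$$\vartheta(x)=\exp(-x-x^p/p)=\sum_{j\gequ0}\vartheta_jx^j.$$
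It is the inverse of the Artin-Hasse exponential, which is $p$-integral,
multiplied by $\prod_{r\gequ2}\exp(x^{p^r}/p^r)$. So $\vartheta_j$ is
$p$-integral for $j<p^2$, and $v(\vartheta_j)\gequ-3j/p^2$ for all $j$. Also
$v(g_{-l})\gequ l/p-n$ for $l\gequ0$. The sums
$$h_k=\sum_{j\gequ0}\vartheta_j\,g_{k-j}\ \in\ \Q_p[x]/(x^{n+1})$$
therefore converge, and $h_k\to0$ as $k\to-\infty$. From
$j\vartheta_j=-\vartheta_{j-1}-\vartheta_{j-p}$ and $(x+k)g_k=g_{k-1}$ we get
$$(x+k)h_k=-h_{k-p}.$$
If $p\nmid k$, this gives $v(h_k)=v(h_{k-p})=\cdots$, so $h_k=0$. For the
remaining indices it gives $h_{pk}(x)=h_0(x)(-p)^{-k}g_k(x/p)$. Note that
$h_0(0)=1$. Put
$$\Theta=\prod_{i=1}^m\vartheta(w_i/z),\qquad\gamma=\prod_{i=1}^mh_0(D_i/z).$$
Applying $I$ term by term, we have
$$I(\Theta w^a)=\sum_\beta q^\beta\prod_iz^{a_i-\beta_i}h_{\beta_i-a_i}(D_i/z).$$
So the formulas for $h_k$ say that
\begin{equation}\label{exactfrob}
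I\bigl(\Theta\,\sigma(f)\bigr)=\gamma\,\sigma\bigl(I(f)\bigr).
\end{equation}

Take $f=w^se^{V/z}$. Let $\Theta'$ be obtained from $\Theta$ by deleting from
each factor the terms with $j\gequ p^2$. When $|k|/p=O(1)$, the deleted terms of
$h_k$ have valuation at least
$$(j-k)/p-n-3j/p^2\ \gequ\ p-O(1),$$
and the other terms have valuation at least $-O(1)$. In our range, the
coefficients of $\sigma(f)$ have valuation at least $-b$. Hence replacing
$\Theta$ by $\Theta'$ changes (\ref{exactfrob}) only by terms of valuation at
least $p-O(1)$.

Finally, write $V=\sum c_aw^a$, with $c_a\in\Z_{(p)}$ and $w^a\in\fm R$. Then
$$\Theta'\sigma(f)=\Bigl(\Theta'\,w^{ps}\prod_a\vartheta(w^a/z)^{c_a}\Bigr)
e^{V/z}.$$
The expression in parentheses is $p$-integral in our range, since $pb<p^2$. By
Lemma \ref{lattice}, $I(\Theta'\sigma(f))$ is $L$ times a vector over
$\Z_p[z^{\pm1}][C]$. These vectors are the columns of $F$.
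\end{proof}

\subsection{The contradiction}
Here we finish the proof of Theorem \ref{nonintegral}. We work after
specialization. Write
$$S=1+\sum t^jz^{-e}S_{j,d,e},$$
where $S_{j,d,e}$ collects the classes with $|\beta|=j$ and $\deg\beta=d$. It
raises degree by $e-d$. By (a), some term with $d<0$ is nonzero. Among such
terms take the smallest $j$, then the smallest $d$, then the smallest $e$. Call
these indices $b$, $d_0$, $e_0$. Choose a basis class $\phi$, say of complex
degree $l$, with $\eta=S_{b,d_0,e_0}\phi\ne0$. None of these choices depends on
$p$.

Work modulo $t^{pb+1}$. By Proposition \ref{gintegral} and Lemma
\ref{frobenius}~(i), the matrix $S=LG^{-1}$ has valuation at least $-O(1)$. So
does $S^{-1}$, because (\ref{qde}) gives $\det S=\exp(\tr U/z)$. We have
$S\phi=L\xi$, where the vector $\xi=G^{-1}\phi$ has entries in $\Z_p[z][[t]]$.
No negative power of $z$ occurs in $\xi$. So applying $\sigma$ to each entry
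gives a $p$-integral vector $\xi^\sigma$. By Lemma \ref{frobenius}~(ii),
$$S^{-1}\gamma\,\sigma(S\phi)=S^{-1}\gamma\,\sigma(L)\,\xi^\sigma
\equiv GF\xi^\sigma\pmod{p^{p-O(1)}}.$$
Hence $S^{-1}\gamma\,\sigma(S\phi)$ is $p$-integral modulo $t^{pb+1}$.

On the other hand, the definition of $\sigma$ gives
$$(-z^{p-1})^{-l}\,\sigma(S\phi)=\phi+\sum(-1)^d\,p^{-e}\,t^{pj}\,
z^{-e-(p-1)d}\,S_{j,d,e}\,\phi.$$
Below order $t^{pb}$ only $d\gequ0$ occurs, so there is no positive power of
$z$. In every nonzero term with $d<0$ we have $1\lequ e\lequ n$. So for $p>n+1$
the highest exponent of $z$ at order $t^{pb}$ is $-e_0-(p-1)d_0$, which is
positive, and its coefficient is $\pm p^{-e_0}\eta$. Multiplication by
$S^{-1}\gamma=1+O(z^{-1})$ does not change this coefficient. Therefore
$p^{-e_0}\eta$ is $p$-integral. But $\eta$ is a fixed nonzero rational class and
$e_0\gequ1$, so this is false for large $p$.\qed

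\section{Rational curves of negative degree}\label{curves}

\subsection{Integrality without negative corrections}
Here we prove Theorem \ref{main} (i). Assume $X$ is projective and toric, with
no negative correction. Then every genus zero descendant invariant in a class
of negative degree vanishes. Indeed, the reconstruction theorem \cite{km}, the
divisor equation, and topological recursion express it through products of
three-point invariants. In each product one factor has negative degree.

It is enough to treat classes $\alpha_i$ of toric subvarieties $Z_i$ whose
codimensions add up to $\delta=n+\deg\beta$, the virtual dimension of
$\mathcal M=\overline M_{0,3}(X,\beta)$. Put
$\mathcal E=\bigotimes_iev_i^*[\cO_{Z_i}]$ and $\alpha=\prod_iev_i^*\alpha_i$.
Then $\ch(\mathcal E)$ is $\alpha$ plus terms of higher degree. The Euler
characteristic of $\mathcal E\otimes\cO^\vir_{\mathcal M}$ is an integer
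\cite{lee}. By the virtual Kawasaki-Riemann-Roch formula \cite{to1}, it equals
\begin{equation}\label{krr}
\langle\alpha_1,\alpha_2,\alpha_3\rangle_\beta+
\sum_{\mathcal Y}\int_{[\mathcal Y]^\vir}\ch(\mathcal E)\,\Omega_{\mathcal Y}.
\end{equation}
Here $\mathcal Y$ runs over the strata of the inertia stack that parametrize
stable maps with an automorphism $g\ne1$. The class $\Omega_{\mathcal Y}$ is a
characteristic class of the eigenbundles of $g$ on the virtual tangent bundle.
We show that each of these integrals is zero.

We recall the description of the strata from \cite[\S\S4, 7, 8]{gt}. Cut the
source curve at each node whose stabilizer in $\langle g\rangle$ acts
nontrivially on the smoothing parameter, and divide by $g$. The result is a tree
of stable maps, with classes $\beta_v$ satisfying $\beta=\sum m_v\beta_v$ for
some integers $m_v\gequ1$. The root is the piece on which the three marked
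points separate. Since $g$ acts trivially on the root, the tree has $e\gequ1$
edges. Every other piece is a cyclic cover of its quotient. If this cover is
nontrivial, it has two smooth fixed points, one of which leads toward the root.
When the second is neither a marked point nor a cut node, it is recorded as an
{\em extra} marking. Let $k_v$ be the total number of markings at the vertex
$v$. We use two facts.
\begin{itemize}
\item[(1)] The class $[\mathcal Y]^\vir$ pushes forward to a rational multiple
of the product of the classes $[\overline M_{0,k_v}(X,\beta_v)]^\vir$, capped
with the diagonal of $X$ for each edge.
\item[(2)] The integral in (\ref{krr}) is a sum of products, over the vertices,
of twisted invariants of $X$ or of $X\times B(\Z/l)$ in the classes $\beta_v$.
By Grothendieck-Riemann-Roch \cite{cg}, \cite{to2}, each factor is a combination
of products of genus zero descendant invariants of $X$ whose classes add up to
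$\beta_v$.
\end{itemize}

If some $\beta_v$ has negative degree, the integral vanishes by (2). So suppose
all $\deg\beta_v\gequ0$. Let $f$ be the number of extra markings. There is at
most one at each vertex other than the root, so $f\lequ e$. Since
$\sum k_v=3+2e+f$, the virtual dimension of $\mathcal Y$ is
$$\sum_v(n-3+k_v+\deg\beta_v)-ne=n+f-e+\sum_v\deg\beta_v\lequ\delta.$$
If the inequality is strict, the integral is zero. Otherwise the integral is a
multiple of $\int_{[\mathcal Y]^\vir}\alpha$, and $f=e$. Then a leaf other than
the root carries one node and one extra marking, and its class is nonzero by
stability. Neither $\alpha$ nor the diagonal classes involve the extra marking.
So the integral vanishes, by (1) and the fundamental class axiom. Thus
$\langle\alpha_1,\alpha_2,\alpha_3\rangle_\beta$ is an integer.\qed

\subsection{Extremal rays}
We compute the two-point invariants of an extremal class on a Grassmannian.

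\begin{proof}[Proof of Proposition \ref{extremal}]
Let $\beta$ be the class of the relation, so that $\deg\beta=k-\sum a_j<0$. By
\cite{reid}, the contraction of the ray makes $Z=D'_1\cap\cdots\cap D'_r$ a
$\bP^{k-1}$-bundle over a nonsingular toric variety, and the curves of class
$\beta$ are the lines in the fibers. The normal bundle of $Z$ restricts to
$\bigoplus\cO(-a_j)$ on a fiber. So the moduli space of these lines is a
nonsingular Grassmann bundle.

On a fiber $Gr(2,k)$, let $x$ and $y$ be the Chern roots of the dual
tautological bundle. The obstruction bundle has Euler class
$$\pm\prod_{j=1}^r\prod_{c=1}^{a_j-1}\bigl(cx+(a_j-c)y\bigr).$$
The factors with indices $c$ and $a-c$ multiply to
$c(a-c)\sigma_1^2+(a-2c)^2\sigma_{11}$, and a middle factor is a positive
multiple of $\sigma_1$. Up to sign, the Euler class is thus a positive multiple
of $\sigma_1^{\sum(a_j-1)}$ plus a nonnegative combination of Schubert classes.
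It is nonzero, because $\sum(a_j-1)\lequ2k-4=\dim Gr(2,k)$.

Products of two special Schubert classes span the cohomology of $Gr(2,k)$. So
some $\sigma_i\sigma_{i'}$ pairs nontrivially with the Euler class. Restriction
from $X$ to $Z$ is surjective in cohomology, so there is a class $\zeta$ on $X$
that restricts to the class of a fiber of $Z$. The divisor $D_1$ restricts to a
hyperplane in that fiber. Hence
$\langle\zeta D_1^{i+1},D_1^{i'+1},D_1\rangle_\beta\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bundles}]
After twisting and deforming the vector bundle, we may assume it is
$\cO^{\oplus(r-d)}\oplus\cO(-1)^{\oplus d}$. Then $X$ is toric. Its cone of
curves is spanned by a line in a fiber and by a section with primitive relation
$\rho_1+\rho_2=\rho'_1+\cdots+\rho'_d$. If $d\lequ2$, then $-K_X$ is nef. If
$d\gequ3$, then Proposition \ref{extremal} applies. Now use Theorem \ref{main}.
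\end{proof}

\begin{remark}
The first denominator is easy to find when $r=4$ and $d=3$. The two extremal
classes are $\beta=(1,1,0,-1,-1,-1)$ and $\ell=(0,0,1,1,1,1)$. We have
$\Gamma(\beta)=O(z^{-2})$ and $\Gamma(2\beta)=-D_4D_5D_6/(4z)$. Include
$w_4w_5w_6$ in the basis, and keep only the classes $i\beta+j\ell$ with
$i\lequ2$ and $j\lequ1$. Then $V=\frac14q^{2\beta}w_4w_5w_6$ and $I_V(1)=S(1)$.
The $H^0$ component of the $q^{2\beta+\ell}$ coefficient is $1/(4z^2)$, so
$$\langle[\mathrm{pt}],D_3,D_3\rangle_{2\beta+\ell}=\tfrac14.$$
\end{remark}

\subsection{Blow-ups of arbitrary varieties}
Finally we prove Theorem \ref{birational}. Let $n=\dim Y\gequ4$. Blow up a point
of $Y$, with exceptional divisor $E_1\simeq\bP^{n-1}$. Next blow up a hyperplane
of $E_1$, with exceptional divisor $E_2$. Then blow up a line in the proper
transform of $E_1$ which meets that hyperplane in one point. Call the result
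$Z$. The same construction at the origin of $\C^n$, with a coordinate hyperplane
and a coordinate line, gives a local toric variety $X$. We keep the name $E_2$
for its proper transform.

Let $\Sigma\subset X$ be the proper transform of the fiber of the second blow-up
that meets the line. Its normal bundle is $\cO(-1)^{\oplus(n-1)}$, so its class
$\beta$ has degree $3-n<0$. Let $\ell$ be the class of a line in a fiber of the
third blow-up. Every other irreducible curve contracted by the last two blow-ups
has class $\beta+\ell$ or a multiple of $\ell$. So $\Sigma$ is the only curve of
class $\beta$. Since $\int_\beta E_2=-1$, the $q^\beta$ coefficient of $E_2*E_2$
is $[\Sigma]$. This class is nonzero in $H^*(X,\Q)$, because it pairs
nontrivially with the complete divisor $E_2$. By Theorem \ref{nonintegral},
$QH^*(X)$ is $p$-integral for only finitely many $p$.

It remains to compare $Z$ with $X$. The two varieties have a common exceptional
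set $E$, with isomorphic \'etale neighborhoods, and $H^*(X,\Z)=H^*(E,\Z)$. This
ring is generated by the exceptional divisors. So restriction gives a surjection
$H^*(Z,\Z)\to H^*(X,\Z)$, and $H_2(X,\Z)$ embeds in $H_2(Z,\Z)$. A stable map to
$X$ or to $Z$, in a nonzero class from $H_2(X,\Z)$, has image in $E$. So the two
moduli spaces and their virtual classes agree. Hence each coefficient of a
quantum product of integral classes on $X$ is the restriction of such a
coefficient on $Z$. If $QH^*(Z)$ is $p$-integral, then so is $QH^*(X)$, and the
theorem follows.\qed

\end{document}
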